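\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the Lang--Trotter conjecture for \\
Drinfeld modules over large finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction.}

The analogue for Drinfeld modules of the conjecture of Lang and Trotter
raises two problems.
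\begin{enumerate}
\item Bound from above, with the {\em conjectured exponent}, the number
of primes of given degree at which a Drinfeld module has a prescribed
trace of Frobenius.
\item Give an {\em asymptotic formula} for this number.
\end{enumerate}

We treat both problems for explicit classes of Drinfeld modules of every
rank, when the constant field is large compared with the degree of the
primes. For the first problem, a constant field whose size is a power of
the degree is enough. We do not prove the conjecture over a fixed
constant field.

\subsection{The case of elliptic curves.}

Let $E$ be an elliptic curve over $\QQ$ without complex multiplication and
let $a$ be an integer. Lang and Trotter \cite{LT} conjectured that the
number of primes $p\leq x$ with $a_p(E)=a$ is asymptotic to
$C_{E,a}\,x^{1/2}/\log x$, where the constant may vanish because of a
congruence obstruction. Elkies \cite{El} proved the bound $O(x^{3/4})$
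for $a=0$. For general $a$, Murty, Murty and Saradha \cite{MMS} obtained
the exponent $4/5$ under the generalised Riemann hypothesis. Over function
fields the Riemann hypothesis is a theorem, and a similar gap remains.

\subsection{The case of Drinfeld modules: statement of the results.}

Let $q$ be a power of a prime $p$ and let $A=\FF_q[t]$. A Drinfeld
$A$-module $\phi$ of rank $r\geq2$ over $\FF_q(\theta)$ is given by
$$\phi_t=\theta+g_1\tau+\cdots+g_r\tau^r,\qquad
g_i\in\FF_q(\theta),\quad g_r\neq0,$$
where $\tau x=x^q\tau$. If $\gp$ is a prime of $\FF_q[\theta]$ of degree
$n$ and of good reduction, the Frobenius endomorphism of $\phi$ modulo
$\gp$ has a trace $a_\gp\in A$, of degree at most $n/r$. We write
$$\pi_\phi(n,a)=\#\{\gp\ ;\ \deg\gp=n,\ a_\gp=a\},\qquad
m=\lceil n/r\rceil .$$
When $r\nmid n$ there are $q^m$ possible traces, so that the mean value of
$\pi_\phi(n,a)$ is about $q^{n-m}/n$.

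For $\phi$ without complex multiplication, Zywina \cite[Section 1]{Zy}
conjectures that
\begin{equation}\label{conjecture}
\pi_\phi(n,a)\ll q^{(1-1/r)n}/n
\end{equation}
as $n\to\infty$, and suggests an asymptotic formula of this order. David
\cite{Da2} proved an upper bound with the exponent $1-1/(2r^2+4r)$ in
place of $1-1/r$. In rank two, Cojocaru and David \cite{CD} obtained $4/5$,
and $3/4$ for $a=0$. The best general result known to us is Zywina's
\cite{Zy}:
\begin{equation}\label{zywina}
\pi_\phi(n,a)\ll q^{(1-1/r^2)n}.
\end{equation}
These bounds rest on the Chebotarev density theorem. Supersingular primes
were studied by Brown \cite{Br}, Cornelissen \cite{Co} and Poonen \cite{Po}.
Asymptotic formulas are known in rank two on average over $\phi$
\cite{Da1,Ca}; we know of none for an individual module without complex
multiplication.

We say that $\phi$ is {\em of type $h$}, for an integer $h\geq1$, if all
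the $g_i$ are polynomials and
\begin{equation}\label{type}
g_r\in\FF_q^\times,\qquad \deg g_{r-1}=h,\qquad
\deg g_{r-s}<sh\quad(2\leq s\leq r-1).
\end{equation}
Such a module has good reduction at every prime of $\FF_q[\theta]$. The
last condition holds in particular if no $g_i$ has larger degree than
$g_{r-1}$. In rank two, we get all the Drinfeld modules over the ring
$\FF_q[\theta]$ with non-constant $j$-invariant.

\subsubsection{First part: upper bounds.}

In Section \ref{upper} we prove:

\begin{Theorem}\label{th_upper}
Let $\phi$ be of rank $r$ and of type $h$. For all $n\geq1$ and all
$a\in A$,
$$\pi_\phi(n,a)\leq (hn)^m\,\frac{q^{n-m}}{n}.$$
\end{Theorem}

For fixed $n$ and $h$, this is (\ref{conjecture}) with a constant
independent of $q$, $\phi$ and $a$. It is not necessary to fix $n$: if
$0<\epsilon<1$ and $q\geq(hn)^{1/\epsilon}$, the theorem gives
$$\pi_\phi(n,a)\leq q^{(1-1/r+\epsilon/r)n}/n .$$
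The exponent is smaller than that of (\ref{zywina}) as soon as
$q>(hn)^{r/(r-1)}$.

For supersingular primes in rank two, we can allow bad reduction.

\begin{Theorem}\label{th_ss}
Let $j=N/D$, where $N,D\in\FF_q[\theta]$ are coprime and
$h:=\deg N\geq\deg D+2$. Let $n\geq2$ and $\mu=\lfloor n/2\rfloor+1$. The
number of primes $\gp\nmid D$ of degree $n$ such that $j\bmod\gp$ is the
invariant of a supersingular Drinfeld module of rank two is at most
$$\frac{\bigl((h+1)n\bigr)^\mu q^{n-\mu}+h}{n}.$$
\end{Theorem}

Thus the exponent $3/4$ is replaced by $1/2+o(1)$ when
$\log(hn)=o(\log q)$.

\subsubsection{Second part: asymptotic formulas.}

In Section \ref{asymptotic} we assume that $r\nmid n$
(\footnote{If $r\mid n$ and $\phi$ is of type $h$, the coefficient of
$t^{n/r}$ in $a_\gp$ is $rg_r^{-n/r}$, by Lemmas \ref{trace} and
\ref{paths}. So when $p\nmid r$, a given trace occurs in at most one degree
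divisible by $r$.}). We first show that every short interval receives its
share of the traces.

\begin{Theorem}\label{th_intervals}
Let $\phi$ be of rank $r$ and of type $h$, with $p\nmid h$. Let $r\nmid n$
and $2\leq c\leq m$. For every $a\in A$ of degree $<m$,
$$\#\{\gp\ ;\ \deg\gp=n,\ \deg(a_\gp-a)<c\}=\frac{q^{n-m+c}}{n}(1+\xi),$$
where $|\xi|\leq14(hn^2)^{n+1}q^{-(c-1)/2}$.
\end{Theorem}

As $q\to\infty$ with $n$ and $h$ fixed, this is an asymptotic formula for
every interval of only $q^2$ traces. If $c\geq1+\epsilon n$ and
$q\geq(hn^2)^{4/\epsilon}$, we have $|\xi|\leq14(hn^2)^{1-n}$. Taking
$c=2$, we also see that the power of $q$ in Theorem \ref{th_upper} cannot
be lowered.

For $h=1$ we reach individual traces.

\begin{Theorem}\label{th_individual}
Let $r\geq2$ and $n\geq5$, with $r\nmid n$. There is a constant $C(n,r)$
with the following property. For every $q$, every $\phi$ of rank $r$ and of
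type $1$, and every $a\in A$ of degree $<m$, the inequality
$$\Bigl|\pi_\phi(n,a+\gamma)-\frac{q^{n-m}}{n}\Bigr|
\leq C(n,r)\,q^{n-m-1/2}$$
holds for all $\gamma\in\FF_q$ with at most $C(n,r)$ exceptions.
\end{Theorem}

This is the Lang--Trotter formula for these modules in the large finite
field limit. Exceptions have to be allowed, because congruence obstructions
do occur (Remark \ref{obstruction}).

\subsubsection{Third part: continuants.}\label{intro_tools}

All four theorems are reduced to properties of one system of homogeneous
polynomials, studied in Section \ref{tools}. Let $\KK$ be an algebraic
closure of $\FF_q$. We denote by $[w_1,\ldots,w_r]$ the $r\times r$
companion matrix with first row $(w_1,\ldots,w_r)$, with entries $1$ just
below the diagonal, and with $0$ elsewhere. For indeterminates
$T,b_1,b_2,\ldots$, we set
$$B(b)=[b,0,\ldots,0,T],\qquad P_n=B(b_n)\cdots B(b_1).$$
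The {\em continuant} $K_n$ is the $(1,1)$ entry of $P_n$, and the
{\em cyclic continuant} $Z_n$ is its trace. We write $K_{n,k}$ and
$Z_{n,k}$ for their coefficients of $T^k$, which are homogeneous of degree
$n-rk$ in the $b_i$.

\begin{Theorem}\label{th_tools}
Let $h\geq1$ and $\beta\in\KK^\times$. Substitute $b_i=\beta X_i^h$, and
view $K_{n,k}$ and $Z_{n,k}$ as polynomials in $X_1,\ldots,X_n$.
\begin{enumerate}
\item The set of common zeros in $\KK^n$ of $Z_{n,0},\ldots,Z_{n,m-1}$ has
dimension $n-m$. The same holds with $Z_n$ replaced by $K_n$ or, when
$r\mid n$, by $\tr(P_nG)$, where $G$ is any diagonal matrix over $\KK$ with
first entry $1$.
\item Suppose that $r\nmid n$ and $p\nmid h$, and let $0\leq c<m$. The set
of points where $Z_{n,c},\ldots,Z_{n,m-1}$ vanish and have linearly
dependent differentials has dimension at most $n-m$.
\end{enumerate}
\end{Theorem}

\subsubsection{Closing remarks.}

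We use no Galois representation. Instead, we treat the $n$ roots of $\gp$
as independent variables and count points on a twisted variety. This
approach, combined with bounds for singular loci, was applied to
factorisation statistics in short intervals by Hast and Matei \cite{HM} and
by Sawin \cite{Sa}. Their varieties are invariant under the symmetric
group, which allows Sawin to bound the relevant Betti numbers exponentially
in $n$. Ours have only a cyclic symmetry, and their degrees grow like
$n^{n/r}$. For this reason our estimates become trivial when $q$ is fixed
and $n\to\infty$, and we do not improve (\ref{zywina}) in that range. We
also do not know how to remove the conditions on degrees in (\ref{type})
and in Theorem \ref{th_ss}, and we do not determine the exceptional values
in Theorem \ref{th_individual}.

\section{Traces of Frobenius and upper bounds.\label{upper}}

In this section we express $a_\gp$ as a polynomial in the roots of $\gp$.
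We then deduce Theorems \ref{th_upper} and \ref{th_ss} from the first part
of Theorem \ref{th_tools}.

\subsection{The polynomial $F$.}

For a Drinfeld module $\phi$ of rank $r$ over $\FF_q(\theta)$, we put
$$w_s(X)=-\frac{g_{r-s}(X)}{g_r(X)}\quad(1\leq s<r),\qquad
w_r(X)=\frac{t-X}{g_r(X)},$$
and $M(X)=[w_1(X),\ldots,w_r(X)]$. We define
$$F=\tr\bigl(M(X_n)\cdots M(X_1)\bigr)=\sum_kF_k(X_1,\ldots,X_n)\,t^k .$$
The $F_k$ have coefficients in $\FF_q$ and are invariant under cyclic
permutation of the variables. The next formula is a standard consequence
of Anderson's theory \cite{An}; see also \cite{CL}.

\begin{Lemma}\label{trace}
Let $\gp$ be a prime of degree $n$ at which the $g_i$ are integral and
$g_r$ is a unit, and let $x\in\FF_{q^n}$ be a root of $\gp$. Then
$a_\gp=F(x,x^q,\ldots,x^{q^{n-1}})$.
\end{Lemma}

\noindent\emph{Proof.} The motive of the reduction is $\FF_{q^n}\{\tau\}$,
where $t$ acts by right multiplication by the reduction of $\phi_t$. It is
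free over $\FF_{q^n}[t]$ with basis $1,\tau,\ldots,\tau^{r-1}$, and an
endomorphism has the same characteristic polynomial on it as on the Tate
modules \cite[Lemma 3.4.4 and Proposition 3.6.7]{Pa}. We have
$$t\cdot\tau^i=x^{q^i}\tau^i+\sum_{s=1}^rg_s(x^{q^i})\tau^{i+s}.$$
Hence the column vectors $v_i=(\tau^{i+r-1},\ldots,\tau^i)$ satisfy
$v_{i+1}=M(x^{q^i})v_i$. The Frobenius endomorphism $\tau^n$ sends the
basis $v_0$ to $v_n$, and the lemma follows. \fin

Products of companion matrices have the following expansion, a variant of
the formulas with shadowed partitions of El-Guindy and Papanikolas
\cite{EP}.

\begin{Lemma}\label{paths}
Let $M_i=[w_{1,i},\ldots,w_{r,i}]$ for $1\leq i\leq n$. The $(l,l)$ entry
of $M_n\cdots M_1$ is a sum indexed by the sequences of integers
$$n+1-l=i_0>i_1>\cdots>i_\nu=1-l,\qquad i_{\nu-1}\geq1,$$
whose steps have length at most $r$. The term attached to a sequence is the
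product of the $w_{s,i}$ over its steps $i\to i-s$.
\end{Lemma}

\noindent\emph{Proof.} Start with indeterminates $u_0,\ldots,u_{1-r}$ and
set $u_i=\sum_sw_{s,i}u_{i-s}$ for $i\geq1$. The entry in question is the
coefficient of $u_{1-l}$ in $u_{n+1-l}$, and we obtain it by iterating the
recursion. \fin

In each term the lengths of the steps add up to $n$. In particular
$\deg_tF\leq n/r$.

When the variables are given positive weights, we call {\em leading form}
of a polynomial its homogeneous part of highest weight. We shall use the
following fact: the set of common zeros of a family of polynomials has
dimension at most that of the set of common zeros of their leading forms.
Indeed, the quotient by the ideal of the polynomials has the same dimension
as its associated graded ring, in which the leading forms vanish.

\begin{Lemma}\label{leading}
Let $\phi$ be of type $h$, let $\beta$ be the leading coefficient of $w_1$,
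and put $b_i=\beta X_i^h$. For $0\leq k<m$ and $a_k\in\KK$, the polynomial
$F_k-a_k$ has degree $h(n-rk)$, and its leading form for the total degree
is $g_r^{-k}Z_{n,k}$.
\end{Lemma}

\noindent\emph{Proof.} Give weight $1$ to the $X_i$ and weight $rh$ to $t$.
By (\ref{type}), and since $rh>1$, the polynomial $w_s(X_i)$ has weight at
most $sh$. Its part of weight $sh$ is $b_i$ for $s=1$, is $0$ for $1<s<r$,
and is $T:=t/g_r$ for $s=r$. By Lemma \ref{paths}, $F$ has weight at most
$nh$, and its part of weight $nh$ is $Z_n$. It remains to note that, for
$k<m$, we have $n-rk>0$, and $Z_{n,k}\neq0$ by Theorem \ref{th_tools}. \fin

\subsection{Descent to $\FF_q$.\label{descent}}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be a basis of $\FF_{q^n}$ over
$\FF_q$. We introduce new coordinates $z_1,\ldots,z_n$ on $\KK^n$ by the
invertible linear substitution
$$X_i=\sum_{l=1}^n\varepsilon_l^{q^{i-1}}z_l .$$
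Raising the coefficients to the power $q$ permutes these linear forms
cyclically. Therefore a cyclically invariant polynomial of
$\FF_q[X_1,\ldots,X_n]$ belongs to $\FF_q[z_1,\ldots,z_n]$. From now on, a
{\em rational point} is a point with $(z_1,\ldots,z_n)\in\FF_q^n$. In the
coordinates $X_i$, these are the points $(x,x^q,\ldots,x^{q^{n-1}})$ with
$x\in\FF_{q^n}$. Each prime of degree $n$ provides $n$ of them.

\begin{Lemma}\label{bezout}
Let $V$ be an open subset of the set of common zeros of polynomials of
degrees at most $d_1,\ldots,d_\nu$, where $d_i\geq1$. If $\dim V\leq d$,
then $V$ has at most $d_1\cdots d_\nu\,q^d$ rational points.
\end{Lemma}

\noindent\emph{Proof.} By B\'ezout's inequality \cite[Example 12.3.1]{Fu},
the degrees of the irreducible components of the closure of $V$ add up to
at most $d_1\cdots d_\nu$. An irreducible closed subset of $\KK^n$ of
degree $e$ and dimension $d'$ has at most $eq^{d'}$ rational points. This
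follows by induction on $d'$: choose a coordinate $z_l$ which is not
constant on it, and cut by the $q$ hyperplanes $z_l=\gamma$, for
$\gamma\in\FF_q$. \fin

\subsubsection{Proof of Theorem \ref{th_upper}.}

Write $a=\sum a_kt^k$, and let $V_a\subset\KK^n$ be defined by the
equations $F_k=a_k$ for $0\leq k<m$. By Lemma \ref{leading} and Theorem
\ref{th_tools}, these equations have degrees at most $hn$ and
$\dim V_a\leq n-m$. By Lemma \ref{trace}, $V_a$ has at least
$n\pi_\phi(n,a)$ rational points. Lemma \ref{bezout} gives the result. \fin

\subsubsection{Proof of Theorem \ref{th_ss}.}

At most $h/n$ primes of degree $n$ divide $N$. At a prime $\gp\nmid ND$ we
use the module $\phi_t=\theta+\tau+j^{-1}\tau^2$, whose invariant is $j$.
Its reduction is supersingular if and only if $a_\gp=0$, since
supersingularity means that $\gp(t)$ divides $a_\gp$ (see \cite{Ge}), and
$\deg a_\gp<n$. Writing $J_i=j(X_i)$, we have
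$$M(X_i)=[-J_i,\ (t-X_i)J_i].$$
Let $V$ be the set of points of $\KK^n$ where all the $N(X_i)D(X_i)$ are
non-zero and where the $\mu$ coefficients of $F$ vanish. After
multiplication by $\prod_iD(X_i)$, these coefficients become cyclically
invariant polynomials of degrees at most $(h+1)n$. By Lemmas \ref{trace}
and \ref{bezout}, it suffices to prove that $\dim V\leq n-\mu$.

Put $\eta=(-1)^{n+1}$. At a point of $V$, consider the following equations
in $b_1,\ldots,b_n$:
\begin{equation}\label{gauge}
b_ib_{i+1}=J_i\quad(1\leq i<n),\qquad b_nb_1=\eta J_n .
\end{equation}
The first $n-1$ of them determine $b_2,\ldots,b_n$ in terms of
$b_1\in\KK^\times$.

\medskip

\noindent\emph{Case of $n$ odd.} The last equation prescribes a non-zero
value for $b_1^2$. So (\ref{gauge}) has a solution.

\medskip

\noindent\emph{Case of $n$ even.} The last equation becomes
$$J_1J_3\cdots J_{n-1}+J_2J_4\cdots J_n=0.$$
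By Lemma \ref{paths} the left-hand side is $F_{n/2}$, which vanishes on
$V$. So the solutions of (\ref{gauge}) form a curve.

\medskip

Given a solution, let $\Lambda_i=\diag(1,-b_i/J_i)$ and
$\Lambda_0=\Lambda_n$. A direct computation gives, with indices modulo $n$,
$$\Lambda_i^{-1}M(X_i)\Lambda_{i-1}
=-\frac{J_i}{b_i}\Bigl[b_i,\ (t-X_i)\frac{b_{i-1}b_i}{J_{i-1}}\Bigr].$$
The equation $F=0$ therefore implies
\begin{equation}\label{gauged}
\tr\bigl([b_n,t-X_n]\cdots[b_1,t-X_1]\,G\bigr)=0,\qquad G=\diag(1,\eta).
\end{equation}
Let $Y\subset\KK^{2n}$ be defined by the coefficients of
$t^0,\ldots,t^{m-1}$ in (\ref{gauged}), and by the equations (\ref{gauge})
with denominators cleared. We have shown that $\dim Y\geq\dim V$ for $n$
odd, and that $\dim Y\geq\dim V+1$ for $n$ even and $V$ non-empty. Since
$\mu=m$ in the first case and $\mu=m+1$ in the second, it remains to prove
that $\dim Y\leq n-m$.

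Let $\delta=\deg N-\deg D$. Give weight $2$ to the $X_i$, weight $\delta$
to the $b_i$ and weight $2\delta$ to $t$. As $\delta\geq2$, the leading
form of $t-X_i$ is $t$. So the leading forms of the equations coming from
(\ref{gauged}) are the first $m$ coefficients of $\tr(P_nG)$, with $T=t$.
By Theorem \ref{th_tools}, applied with exponent $1$ and $\beta=1$, they
define a set of dimension $n-m$ in the space of the $b_i$. The leading form
of the $i$-th equation coming from (\ref{gauge}) is
$$X_i^{h-\delta}\bigl(\alpha_iX_i^\delta-\alpha_i'\,b_ib_{i+1}\bigr),
\qquad\alpha_i,\alpha_i'\in\KK^\times .$$
Its vanishing leaves finitely many values for $X_i$ once $b_1,\ldots,b_n$
are given. Hence $\dim Y\leq n-m$. \fin

\section{Asymptotic formulas.\label{asymptotic}}

In this section $\phi$ is of type $h$ and $r\nmid n$, so that
$\deg_tF<m$. We keep the notation of Lemma \ref{leading} and of Section
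\ref{descent}, and we write $a=\sum_{k<m}a_kt^k$.

\subsection{Traces in short intervals.}

We need the estimate of Hooley and Katz \cite{Ho} for singular complete
intersections, in the explicit form due to Ghorpade and Lachaud
\cite[inequalities (1), (3) and (4)]{GL}. We state it with a simpler and
larger constant.

\begin{Proposition}\label{hooley}
Let $W\subset\PP^L$ be a geometrically irreducible complete intersection of
dimension $d$, defined over $\FF_q$ by $\nu=L-d\geq1$ forms of degrees at
most $\delta$. Let $\sigma$ be an integer, $-1\leq\sigma\leq d-1$, such
that the singular locus of $W$ has dimension at most $\sigma$. Then
$$\bigl|\#W(\FF_q)-\#\PP^d(\FF_q)\bigr|
\leq6(2\nu\delta+6)^{L+1}q^{(d+\sigma+1)/2}.$$
\end{Proposition}

\subsubsection{Proof of Theorem \ref{th_intervals}.}

Let $V\subset\KK^n$ be defined by $F_k=a_k$ for $c\leq k<m$, and put
$d=n-m+c$. We claim that the number $\#V$ of its rational points satisfies
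\begin{equation}\label{count}
|\#V-q^d|\leq12(hn^2)^{n+1}q^{d-(c-1)/2}.
\end{equation}
For $c=m$ we have $\#V=q^d$. So we may suppose that $\nu:=m-c\geq1$. Then
$m\geq3$ and $n\geq5$.

Let $W\subset\PP^n$ be the scheme defined by the homogenised equations, and
let $W_\infty\subset\PP^{n-1}$ be its section by the hyperplane at
infinity. Both are defined over $\FF_q$ in the coordinates $z_l$. By Lemma
\ref{leading}, the equations of $W_\infty$ are
$Z_{n,c}=\cdots=Z_{n,m-1}=0$.

By the first part of Theorem \ref{th_tools}, $c$ further homogeneous
equations cut the cone over $W_\infty$ down to dimension $n-m$. So this
cone has dimension $d$, and $W_\infty$ and $W$ are complete intersections
of dimensions $d-1$ and $d$.

By the second part, the singular locus of $W_\infty$ has dimension at most
$n-m-1=d-1-c$. A singular point of $W$ at infinity is singular on
$W_\infty$, so the singular locus of $W$ has dimension at most $d-c$. As
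$c\geq2$, both schemes are normal. Being complete intersections of positive
dimension, they are geometrically connected, hence geometrically
irreducible.

We have $\nu\leq(n-3)/2$, and the degrees of the equations are at most
$\delta=hn$. Thus $2\nu\delta+6\leq hn^2$. Applying Proposition
\ref{hooley} to $W$ and $W_\infty$ and subtracting, we obtain
(\ref{count}).

At most $2q^{n/2}$ elements of $\FF_{q^n}$ lie in a proper subfield, and
$n/2\leq d-(c-1)/2$. By Lemma \ref{trace}, the remaining rational points of
$V$ correspond to the roots of the primes to be counted. The theorem
follows. \fin

\subsection{Individual traces.}

We now suppose that $h=1$. Let
$$R=\KK[X_1,\ldots,X_n]/(F_1-a_1,\ldots,F_{m-1}-a_{m-1}),$$
and let $f$ be the class of $F_0$ in $R$. The varieties $V_{a+\gamma}$ are
the fibres of $f:\Spec R\to\Aff^1$. We compare $R$ and $f$ with
$$R_0=\KK[X_1,\ldots,X_n]/(K_{n,1},\ldots,K_{n,m-1})$$
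and with the class $f_0$ of $K_{n,0}=b_1\cdots b_n$ in $R_0$.

\begin{Lemma}\label{domain}
The ring $R_0$ is a domain. For $e\geq2$, the element $f_0$ is not an
$e$-th power in its field of fractions.
\end{Lemma}

\noindent\emph{Proof.} By Theorem \ref{th_tools}, $R_0$ is a complete
intersection of dimension $n-m+1$, and the zero set of $f_0$ has dimension
$n-m$. So $f_0$ is not a zero divisor, and $R_0$ embeds in $R_0[1/f_0]$. By
Lemma \ref{immersion}, $\Spec R_0[1/f_0]$ is isomorphic to an open
subscheme of an affine space on which $f_0$ is one of the coordinates. Both
assertions follow. \fin

\begin{Proposition}\label{irreducible}
The variety $V_{a+\gamma}$ is irreducible for all but finitely many
$\gamma\in\KK$.
\end{Proposition}

\noindent\emph{Proof.} Give $X_i$ the weight $H+\omega_i$, where the
$\omega_i$ are those of Lemma \ref{weights} and $H$ is a large integer. By
Lemmas \ref{leading} and \ref{weights}, the leading form of $F_k-a_k$ is now
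$g_r^{-k}K_{n,k}$. These forms make up a regular sequence, by Theorem
\ref{th_tools}. The relations among them are thus generated by the trivial
ones, which lift to relations among the $F_k-a_k$. It follows that the
graded ring associated with the filtration of $R$ by the weight is $R_0$,
and that the leading form of $f$ is $f_0$.

By Lemma \ref{domain}, $R$ is a domain and minus the weight extends to a
valuation $v$ of its field of fractions $\mathcal{F}$. Moreover, the
leading form extends to a multiplicative map from $\mathcal{F}^\times$ to
the field of fractions of $R_0$. We have $v\leq0$ on $R\setminus\{0\}$, and
$v(f)<0$.

Let $\mathcal{E}$ be the algebraic closure of $\KK(f)$ in $\mathcal{F}$. It
is a finite extension of $\KK(f)$, say of degree $e$. The valuation $v$
defines a place $\mathcal{P}$ of $\mathcal{E}$, which is a pole of $f$.

Suppose that $f$ has another pole $\mathcal{P}'$. By the Riemann--Roch
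theorem, there is $u\in\mathcal{E}^\times$ which vanishes at $\mathcal{P}$
and has no pole outside $\mathcal{P}'$. Then $u$ is integral over $\KK[f]$,
hence over $R$. So there is a non-zero $y\in R$ with $yu^i\in R$ for all
$i\geq0$. This is impossible, since $v(yu^i)>0$ for large $i$.

Therefore $\mathcal{P}$ is the only pole of $f$, and it has order $e$.
Write $f=u\varpi^{-e}$, where $\varpi$ is a uniformiser and $u$ is a unit
at $\mathcal{P}$. The leading form of $u$ is the constant
$u(\mathcal{P})\in\KK^\times$. So $f_0$ is an $e$-th power, and $e=1$ by
Lemma \ref{domain}.

Thus $\KK(f)$ is algebraically closed in $\mathcal{F}$, and the generic
fibre of $f$ is geometrically irreducible. Geometric irreducibility of
fibres is a constructible property \cite[Th\'eor\`eme 9.7.7]{EGA}, whence
the proposition. \fin

\subsubsection{Proof of Theorem \ref{th_individual}.}

Fix $n$ and $r$. The coefficients of $a$ and of the $g_i$, subject to
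(\ref{type}) with $h=1$, are parametrised by a scheme $S$ of finite type
over $\ZZ$. The $V_{a+\gamma}$ are fibres of a scheme of finite type over
$S\times\Aff^1$. The set of points of $S\times\Aff^1$ whose fibre is not
geometrically irreducible is constructible. Hence those of its geometric
fibres over $S$ which are finite have bounded cardinality. So the number of
exceptions in Proposition \ref{irreducible} is bounded in terms of $n$ and
$r$ only.

Let $\gamma\in\FF_q$ be non-exceptional. With its reduced structure,
$V_{a+\gamma}$ is a geometrically irreducible variety over $\FF_q$ in the
coordinates $z_l$. It has degree at most $n^m$ and dimension $n-m$, since
it is defined by $m$ equations and we have seen that its dimension is at
most $n-m$. By the theorem of Lang and Weil \cite{LW}, it has
$q^{n-m}+O(q^{n-m-1/2})$ rational points, with an implied constant
depending only on $n$ and $r$.

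Finally, every proper divisor of $n$ is smaller than $n-m$. Indeed, if
$r=2$ then $n$ is odd and $n/3<(n-1)/2=n-m$. If $r\geq3$ then
$n/2<(2n-2)/3\leq n-m$, because $n\geq5$. So the proper subfields of
$\FF_{q^n}$ contribute at most $2q^{n-m-1}$ points, and we conclude by Lemma
\ref{trace}. \fin

\begin{Remark}\label{obstruction}{\em
The module $\phi_t=\theta+\theta\tau+\tau^2$ is of type $1$. At $t=1$ we
have $M(X)=[-X,1-X]$. This matrix has the eigenvector $(1,-1)$, independent
of $X$, with eigenvalue $-1$, and its other eigenvalue is $1-X$. For $\gp$
monic, Lemma \ref{trace} gives
$$a_\gp(1)=(-1)^n+\gp(1).$$
So for odd $n\geq3$, no polynomial taking the value $-1$ at $t=1$ is a
trace. For this module, there is an exceptional $\gamma$ in Theorem
\ref{th_individual} for every $a$ and every large $q$.}
\end{Remark}

\section{Tools on continuants.\label{tools}}

Here we prove Theorem \ref{th_tools} and the two lemmas quoted in Section
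\ref{asymptotic}. From the preceding sections we use only Lemma
\ref{paths}.

\subsection{Two lemmas.}

Set $K_0=1$ and $K_i=0$ for $i<0$. The first column of $P_n$ is
$(K_n,\ldots,K_{n-r+1})$, and we have
$$K_i=b_iK_{i-1}+TK_{i-r},\qquad K_{i,0}=b_1\cdots b_i\qquad(i\geq1).$$
For $i>-r$, we define an affine space $L_i\subset\KK[T]$ of dimension
$\lceil i/r\rceil$. If $r\nmid i$, it consists of the polynomials of degree
$<i/r$. If $r\mid i$, it consists of the monic polynomials of degree $i/r$.
We put $E_i=L_i\times\cdots\times L_{i-r+1}$ for $i\geq0$. Note that $E_0$
is the single point $(1,0,\ldots,0)$.

The next lemma is a form of the classical algorithm which expands a power
series into a continued fraction of Stieltjes type.

\begin{Lemma}\label{immersion}
The map $(b_1,\ldots,b_n)\mapsto(K_n,\ldots,K_{n-r+1})$ is an open
immersion of the torus $\GG_{\rm m}^n$ into $E_n$. In particular, the
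functions $K_{n,0},\ldots,K_{n,m-1}$ of $b_1,\ldots,b_n$ have linearly
independent differentials wherever $b_1\cdots b_n\neq0$.
\end{Lemma}

\noindent\emph{Proof.} For $i\geq1$, consider the morphism
$E_{i-1}\times\Aff^1\to E_i$ given by
$$(Q_{i-1},\ldots,Q_{i-r};b)\mapsto(Q_i,Q_{i-1},\ldots,Q_{i-r+1}),\qquad
Q_i=bQ_{i-1}+TQ_{i-r}.$$
It is well defined because $\deg Q_{i-1}<i/r$. It induces an isomorphism
between the open subsets defined on both sides by $Q_{i-1}(0)\neq0$, with
inverse
$$b=\frac{Q_i(0)}{Q_{i-1}(0)},\qquad Q_{i-r}=\frac{Q_i-bQ_{i-1}}{T}.$$
Since $K_{i-1,0}$ does not vanish on the torus, the first assertion follows
by induction. The second holds because the coefficients of
$T^0,\ldots,T^{m-1}$ are coordinates on $L_n$. \fin

When $r\nmid n$, the cyclic continuant degenerates to the ordinary one.

\begin{Lemma}\label{weights}
Suppose that $r\nmid n$. There are integers $\omega_1,\ldots,\omega_n$ such
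that, if $b_i$ has weight $\omega_i$ and $T$ has weight $0$, all the
monomials of $K_n$ have weight $2$, and all those of $Z_n-K_n$ have weight
at most $0$.
\end{Lemma}

\noindent\emph{Proof.} Define $\lambda:\ZZ\to\ZZ$ by $\lambda(i)=1$ if
$i\equiv n\pmod r$, $\lambda(i)=-1$ if $i\equiv0\pmod r$, and
$\lambda(i)=0$ otherwise. Put $\omega_i=\lambda(i)-\lambda(i-1)$.

We apply Lemma \ref{paths} to $P_n$. Only steps of lengths $1$ and $r$
occur. In both cases the factor attached to the step $i\to i-s$ has weight
$\lambda(i)-\lambda(i-s)$. So every monomial of the $(l,l)$ entry has
weight $\lambda(n+1-l)-\lambda(1-l)$. For $l=1$ this equals $2$. For
$2\leq l\leq r$ we have $\lambda(n+1-l)\leq0\leq\lambda(1-l)$. \fin

\subsection{A linear section.}

Write $n=\rho+r(m-1)$, with $1\leq\rho\leq r$. We divide $1,\ldots,n$ into
$m$ consecutive {\em blocks}, the first of length $\rho$ and the others of
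length $r$. Let $\Sigma\subset\KK^n$ be the subspace of the points
$(X_1,\ldots,X_n)$ which are constant on each block. It has dimension $m$.
Therefore a closed cone containing no non-zero point of $\Sigma$ has
dimension at most $n-m$.

Let $\mathbf{e}_1,\ldots,\mathbf{e}_r$ be the standard basis. We have
$B(0)\mathbf{e}_1=\mathbf{e}_2$ and, for any $b$,
$B(b)\mathbf{e}_l=\mathbf{e}_{l+1}$ for $1<l<r$ and
$B(b)\mathbf{e}_r=T\mathbf{e}_1$. Hence
\begin{equation}\label{deletion}
B(0)^r=T\cdot\mathrm{Id},\qquad
B(b_r)\cdots B(b_2)B(0)\,\mathbf{e}_1=T\mathbf{e}_1 .
\end{equation}

\begin{Lemma}\label{section}
Suppose that $r\nmid n$, and let $b_i=\beta X_i^h$. Let $x\in\Sigma$ vanish
on exactly $e$ blocks, with $e<m$. Then $K_{n,e}(x)\neq0$. If moreover
$p\nmid h$, the differentials of $K_{n,e},\ldots,K_{n,m-1}$ at $x$ are
linearly independent.
\end{Lemma}

\noindent\emph{Proof.} Delete from $1,\ldots,n$ the blocks of length $r$ on
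which $x$ vanishes. If $x$ vanishes on the first block, delete also the
first $r$ of the indices that are left. This is possible, because in that
case at least one block of length $r$ is left. There remain $n'=n-re$
indices $i_1<\cdots<i_{n'}$, and the corresponding coordinates of $x$ are
all non-zero.

Fix the deleted coordinates at their values at $x$, and let the others vary
freely. On this affine subspace, (\ref{deletion}) gives the identity
$$K_n(b_1,\ldots,b_n)=T^eK_{n'}(b_{i_1},\ldots,b_{i_{n'}}).$$
So $K_{n,k}$ restricts to $K_{n',k-e}$ for $k\geq e$. In particular
$K_{n,e}$ restricts to $b_{i_1}\cdots b_{i_{n'}}$, which is non-zero at
$x$. We have $\lceil n'/r\rceil=m-e$, and $X\mapsto\beta X^h$ is \'etale
outside $0$ when $p\nmid h$. The second assertion thus follows from Lemma
\ref{immersion}, applied with $n'$ in place of $n$. \fin

\subsubsection{Proof of Theorem \ref{th_tools}.}

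The sets of the first part are defined by $m$ homogeneous equations of
positive degrees, so they have dimension at least $n-m$. Only upper bounds
are needed.

\medskip

\noindent\emph{Case of $n$ divisible by $r$.} The polynomials $Z_n$ and
$K_n$ are special cases of $\tr(P_nG)$. Let $x\in\Sigma$ vanish on exactly
$e<m$ blocks. All the blocks have length $r$, so (\ref{deletion}) gives
$P_n=T^eP'$ at $x$, where $P'$ is the product of the $B(b_i)$ with
$b_i\neq0$. At $T=0$, the matrix $B(b)$ is lower triangular with diagonal
$(b,0,\ldots,0)$. So the coefficient of $T^e$ in $\tr(P_nG)$ is the product
of the non-zero $b_i$. The cone under consideration therefore contains no
non-zero point of $\Sigma$, and has dimension at most $n-m$.

\medskip

\noindent\emph{Case of $n$ not divisible by $r$.} We first prove both parts
with $K_n$ in place of $Z_n$. Let $x\in\Sigma$ vanish on exactly $e<m$
blocks. By Lemma \ref{section}, $x$ is not a common zero of
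$K_{n,0},\ldots,K_{n,m-1}$. If $K_{n,c},\ldots,K_{n,m-1}$ vanish at $x$,
then $e<c$, and the same lemma shows that their differentials at $x$ are
independent when $p\nmid h$. So neither of the two cones contains a
non-zero point of $\Sigma$, and both have dimension at most $n-m$.

To pass to $Z_n$, we introduce a parameter $y$ and set
$$Z_{n,k}^{(y)}=y^{2h}Z_{n,k}(y^{-\omega_1}X_1,\ldots,y^{-\omega_n}X_n).$$
By Lemma \ref{weights}, this is a polynomial in $y,X_1,\ldots,X_n$,
homogeneous in the $X_i$, and $Z_{n,k}^{(0)}=K_{n,k}$. Each of the two
conditions of the theorem, written for the $Z_{n,k}^{(y)}$, defines a
closed subset of $\PP^{n-1}\times\Aff^1$. Its fibres over the points
$y\neq0$ are all isomorphic, by diagonal substitutions, to its fibre over
$y=1$. The projection to $\Aff^1$ is proper, so the dimension of the fibre
is an upper semicontinuous function of $y$. Hence the dimension at $y=1$ is
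at most the dimension at $y=0$, and the bounds for $Z_n$ follow from those
for $K_n$. \fin

\end{document}
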